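# Optimal Auctions for Negatively Correlated Items via Posted Prices

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a seller with two items and $n$ i.i.d. additive bidders, each of whom has values on the line $v^1+av^2=b$. Tang and Wang showed that the revenue-optimal auction ranks bidders by a virtual value ironed around a zero-utility type, and randomizes between two ways of breaking ties. The hard step is to locate that type, because it depends on the allocation that it helps to define.

We give an elementary proof in which this step does not arise. We split each allocation into a riskless bundle and an excess of one item, and bound the revenue from the excess by posted prices. An auction that rounds reports to these prices meets the bound. The proof needs no Border theorem, saddle point or regularity assumption. It gives the optimal revenue as a single integral and the zero-utility type by a formula. It also shows that, with two or more bidders, no dominant-strategy, ex post individually rational auction is optimal for any atomless distribution of full support.

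## 1 Introduction

A seller offers two items to $n$ bidders. A bidder of type $t\in[0,b]$ values the first item at $t$ and the second at $(b-t)/a$. We reprove the main theorem of Tang and Wang [12], which describes the auction that maximizes revenue under Bayesian incentive compatibility (BIC) and interim individual rationality (IIR).

In Myerson's single-item analysis [10], the lowest type has the lowest utility in every truthful auction, so one virtual value function serves for all auctions. Here utility can first fall and then rise with the type. Each candidate $t^*$ for the lowest utility point gives its own virtual values, ironing and allocation. One must find a $t^*$ that really has the lowest utility under its own allocation. Tang and Wang do so by tracking the contact points of a convex hull as $t^*$ moves. This takes five geometric lemmas, in addition to an extension of Border's theorem.

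We start from a different observation. The bundle of $m$ units of item 1 and $am$ units of item 2 is worth $bm$ to every type, so it earns the bidder no information rent. After the largest such bundle is removed from an interim allocation, only one item remains. The payment therefore splits into the value of the bundle and two ordinary single-item payments.

The rest of the proof is a chain of three inequalities, (5), (6) and (7), and an auction that makes each an equality. The auction is found by taking the first point at which one explicit function of a real variable reaches another. Convex hulls enter only afterwards, to restate the answer in the language of [12].

### 1.1 Related work

The model, the randomization between two extreme rules, and the proportional payments of Section 5.2 are due to Tang and Wang [12]. Our Theorem 5.1 contains their Theorem 5.1 and the implementation in their Section 5.2. That implementation needs a reserve price in one boundary case, as we explain in Section 5.3.

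Interior lowest utility types are familiar from partnership dissolution. Cramton, Gibbons and Klemperer [3] identify them as the types with zero expected net trade. Lu and Robert [8] derive optimal trading mechanisms that pool the types around them. The closest alternatives to the proof in [12] are those of Loertscher and Wasser [7] and of Loertscher and Muir [6], the latter for goods at the two ends of a Hotelling line. Both establish a saddle point between allocations and critical types, and then iron around the critical types. Our number $\lambda$ plays the role of their ironing parameter, but our optimality proof uses neither of these two stages.

Several ingredients are also borrowed. Kang and Zheng [5] treat the positive and negative parts of a net allocation separately. So do Milionis, Moallemi and Roughgarden [9], who obtain a buying price and a selling price for a single trader. Lemma 2.2 is Myerson's ironing inequality written in terms of prices. It follows the monopoly pricing view of Bulow and Roberts [2] and the level-by-level method of [4, 11]; see [1] for a recent account. To our knowledge, the bound of Theorem 4.1 and the resulting revenue formula are new.

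## 2 Setting

Fix $a\ge1$ and $b>0$. The types $t_1,\dots,t_n$ are independent draws from an atomless distribution $F$ on $[0,b]$. We take $F$ to be strictly increasing, as [12] implicitly does by inverting it. Appendix A.2 removes this assumption from the optimality result. No density is needed.

Values are additive and utilities are quasi-linear. At the profile $\mathbf t$, bidder $i$ receives item $j$ with probability $q_i^j(\mathbf t)$, where $\sum_i q_i^j(\mathbf t)\le1$. We write $q_i^j(t)$, $pay_i(t)$ and $u_i(t)$ for the interim allocation, payment and utility at type $t$. We omit $i$ when discussing one bidder, but we do not assume that mechanisms are symmetric. Thus
$$u(t)=t\,q^1(t)+\frac{b-t}{a}\,q^2(t)-pay(t).$$
IIR means $u\ge0$, and the revenue is $REV=\sum_i E[pay_i(t_i)]$.

Let $g=q^1-q^2/a$. Type $t$ obtains $u(s)+(t-s)g(s)$ by reporting $s$, so BIC says that $g(s)$ is a subgradient of $u$ at every $s$. A convex function is the integral of its subgradients. Hence BIC is equivalent to
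$$g\text{ is nondecreasing}\quad\text{and}\quad u(t)=u(0)+\int_0^t g. \tag{1}$$

### 2.1 Selling prices and buying prices

For $\mu\in[0,b]$, consider the monopoly and monopsony problems
$$S(\mu)=\max_{p\in[0,b]}\,(p-\mu)(1-F(p)),\qquad B(\mu)=\max_{p\in[0,b]}\,(\mu-p)F(p).$$
We call their maximizers the *selling prices* and the *buying prices* at $\mu$. If $\mu$ is not named, we mean a price at some $\mu\in[0,b]$. Let $r(\mu)$ be the largest selling price and $l(\mu)$ the largest buying price at $\mu$. The next lemma collects routine facts, which are proved in Appendix A.1.

**Lemma 2.1.**

(a) *If $p$ is a buying price and $p'$ a selling price at $\mu$, then $p\le\mu\le p'$ and $p<p'$. Also, $l(\mu)>0$ for $\mu>0$, and $r(\mu)<b$ for $\mu<b$.*

(b) *If $\mu<\nu$, no selling price at $\mu$ exceeds a selling price at $\nu$. If $\mu_k\to\mu$, any limit of selling prices at $\mu_k$ is a selling price at $\mu$. The same holds for buying prices. In particular, $l$ and $r$ are nondecreasing and right-continuous.*

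(c) $S(\nu)=\int_\nu^b\big(1-F(r(\mu))\big)\,d\mu$ *and* $B(\nu)=\int_0^\nu F(l(\mu))\,d\mu$.

These prices bound the revenue from a single item.

**Lemma 2.2.** *Let $x,y:[0,b]\to[0,1]$, with $x$ nondecreasing and $y$ nonincreasing. Then*
$$E\Big[t\,x(t)-\int_0^t x\Big]\le\int_0^b E\big[x(t)\mathbf 1_{t>r(\mu)}\big]\,d\mu, \tag{2}$$
$$E\Big[(b-t)\,y(t)-\int_t^b y\Big]\le\int_0^b E\big[y(t)\mathbf 1_{t\le l(\mu)}\big]\,d\mu. \tag{3}$$
*Equality holds in (2) if $x(0)=0$ and $x$ is locally constant at every point that is not a selling price. It holds in (3) if $y(b)=0$ and $y$ is locally constant at every point that is not a buying price.*

**Proof.** First let $x(t)=\mathbf 1_{t>p}$. The left side of (2) is $p(1-F(p))$. Choose $\nu\in[0,b]$ such that $r(\mu)\le p$ for $\mu<\nu$ and $r(\mu)\ge p$ for $\mu>\nu$. By Lemma 2.1(c), the right side is
$$\int_0^b\big(1-F(\max\{p,r(\mu)\})\big)\,d\mu=\nu(1-F(p))+S(\nu).$$
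It exceeds the left side by $S(\nu)-(p-\nu)(1-F(p))\ge0$. If $p$ is a selling price at some $\nu$, then Lemma 2.1(b) lets us choose that $\nu$, and the difference is zero.

In general, $x(t)=\int_0^{x(b)}\mathbf 1_{x(t)>\theta}\,d\theta$. Each integrand is a step $\mathbf 1_{t>p}$, except possibly at $t=p$, so (2) follows by integrating over $\theta$. If $x(0)=0$ and $0<\theta<x(b)$, then $x$ is not locally constant at this $p$. This gives the equality case.

For (3), replace $t,p,\mu$ by $b-t,b-p,b-\mu$. This turns buying prices into selling prices for the reflected distribution. Which maximizer we select does not affect the integral, since by Lemma 2.1(b) it is unique for all but countably many $\mu$. ∎

### 2.2 Splitting the payment

Define the size of the riskless bundle and the two excesses by
$$m=\min\{q^1,q^2/a\},\qquad x=q^1-m=\max\{g,0\},\qquad y=q^2/a-m=\max\{-g,0\}.$$
Under BIC, $x$ is nondecreasing and $y$ is nonincreasing.

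**Lemma 2.3.** *In a BIC mechanism, $u(t)=\min u+\int_0^t x+\int_t^b y$. Consequently,*
$$pay(t)=b\,m(t)+\Big[t\,x(t)-\int_0^t x\Big]+\Big[(b-t)\,y(t)-\int_t^b y\Big]-\min u. \tag{4}$$

**Proof.** Since $g=x-y$, the nonnegative function $\int_0^t x+\int_t^b y$ differs from $u$ by a constant. As $g$ is monotone, some point of $[0,b]$ has $g\le0$ to its left and $g\ge0$ to its right. The function vanishes there, so the constant is $\min u$. To get (4), subtract $u$ from the value of the allocation, which is $bm+tx+(b-t)y$. ∎

Applying Lemma 2.2 to the two brackets gives our first inequality:
$$E[pay(t)]\le\int_0^b E\big[m(t)+x(t)\mathbf 1_{t>r(\mu)}+y(t)\mathbf 1_{t\le l(\mu)}\big]\,d\mu-\min u. \tag{5}$$

## 3 Warm-up: one bidder

Let $n=1$. Since $l\le r$, the expression inside the expectation in (5) is at most $q^1\le1$ when $t>r(\mu)$, and at most $q^2/a\le1/a$ otherwise. By Lemma 2.1(c),
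$$REV\le \frac ba+\Big(1-\frac1a\Big)S(0).$$
Now offer the allocation $(1/a,1)$ at the price $b/a$, which is its value to every type. Offer the rest of item 1 for a further $(1-1/a)\,r(0)$. The types above $r(0)$ take the upgrade, so the bound is met. This recovers [12, Theorem 3.5].

**Theorem 3.1.** *With one bidder, it is optimal to offer $(1/a,1)$ at price $b/a$ and $(1,1)$ at price $b/a+(1-1/a)\,r(0)$.*

## 4 The revenue bound for $n$ bidders

With several bidders, the same argument works at any cutoff between the two prices. Define
$$P(c)=1-F(c)^n+\frac{1-(1-F(c))^n}{a}.$$

**Theorem 4.1.** *Let $c(\mu)$ be measurable, with $l(\mu)\le c(\mu)\le r(\mu)$. Every BIC mechanism satisfies*
$$REV\le\int_0^b P(c(\mu))\,d\mu-\sum_i\min u_i.$$

**Proof.** Fix $\mu$ and omit it from the notation. For each bidder and type,
$$m+x\mathbf 1_{t>r}+y\mathbf 1_{t\le l}\;\le\; m+x\mathbf 1_{t>c}+y\mathbf 1_{t\le c}\;=\;q^1\mathbf 1_{t>c}+\frac{q^2}{a}\mathbf 1_{t\le c}. \tag{6}$$
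Item 1 can go to a type above $c$ only if such a type is present. Likewise, item 2 can go to a type at most $c$ only if one is present. Therefore
$$\sum_i E\Big[q_i^1(t_i)\mathbf 1_{t_i>c}+\frac{q_i^2(t_i)}{a}\mathbf 1_{t_i\le c}\Big]\le P(c). \tag{7}$$
Sum (5) over the bidders and apply (6) and (7). ∎

## 5 Meeting the bound

To state the main theorem in full, we recall the ironed virtual value of [12]. For $s\in[0,b]$, define $H(\cdot,s)$ on $[0,1]$ by
$$H(F(p),s)=pF(p)-\max\{p-s,0\}.$$
When $F$ has a density $f$, the right side is the integral over $[0,p]$ of their function $h(t,s)=tf(t)+F(t)-\mathbf 1_{t>s}$. Let $\phi(t,s)$ be the left slope at $F(t)$ of the greatest convex function below $H(\cdot,s)$, extended to $t=0$ by its right limit. This is their $h^{ir}(t,s)/f(t)$. Their revenue bound is the Stieltjes integral $\int_0^b P(t)\,d\phi(t,s)$.

**Theorem 5.1.**

(i) *The optimal revenue under BIC and IIR is*
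$$OPT=\int_0^b\min\{P(l(\mu)),\,P(r(\mu))\}\,d\mu.$$
*It is earned by a symmetric, BIC and ex post IR auction that randomizes between the two rules $M_-$ and $M_+$ defined below.*

(ii) *In this auction there is a type $t^*$ with $u(t^*)=0$ and $OPT=\int_0^b P(t)\,d\phi(t,t^*)$. Both rules give item 1 only to a bidder with the highest $\phi(t_i,t^*)$, and give item 2 to a bidder with the lowest.*

We first build the allocation rule, then add payments and prove (i). Part (ii) is a translation of (i).

### 5.1 The allocation rule

Let
$$\lambda=\min\{\mu\in[0,b]:P(l(\mu))\ge P(r(\mu))\}.$$
The set contains $b$, because $P\ge1-F+F/a\ge1/a=P(b)$ and $r(b)=b$. The minimum exists by right-continuity.

Put $l_+=l(\lambda)$ and $r_+=r(\lambda)$. Let $l_-$ and $r_-$ be the left limits of $l$ and $r$ at $\lambda$; if $\lambda=0$, put $l_-=l_+$ and $r_-=r_+$. By Lemma 2.1, $l_\pm$ are buying prices and $r_\pm$ are selling prices at $\lambda$, and
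$$l_-\le l_+<r_-\le r_+.$$
From now on we use the cutoffs
$$c(\mu)=\begin{cases}l(\mu),&\mu<\lambda,\\ r(\mu),&\mu\ge\lambda.\end{cases} \tag{8}$$
None of them lies in $(l_-,r_+)$. For each sign, let the grid $Z_\pm$ be the closure of the set of cutoffs, together with the two points $l_\pm$ and $r_\pm$. Both grids contain $c(b)=b$.

**Rule $M_\pm$.** Round every report up to the nearest point of $Z_\pm$. Give item 1 to the highest rounded report and item 2 to the lowest, breaking ties uniformly. There is one exception: if $\lambda=0$, then $M_-$ keeps item 1 when no report exceeds $r(0)$.

Let $g_\pm$ be the function $q^1-q^2/a$ under $M_\pm$. A higher report can only raise $q^1$ and lower $q^2$, so $g_\pm$ is nondecreasing.

The reports rounded to $r_\pm$ form the cell $(l_\pm,r_\pm]$. Apart from the exception, item 1 goes to this cell with probability $F(r_\pm)^n-F(l_\pm)^n$. Item 2 goes to it with probability $(1-F(l_\pm))^n-(1-F(r_\pm))^n$. By symmetry among the bidders,
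$$g_\pm=\frac{P(l_\pm)-P(r_\pm)}{n\,(F(r_\pm)-F(l_\pm))}\qquad\text{on }(l_\pm,r_\pm]. \tag{9}$$

Both cells contain $(l_+,r_-]$. On this interval $g_+$ is a nonnegative constant, by the definition of $\lambda$, and $g_-$ is a nonpositive constant. For $\lambda>0$, the latter follows by letting $\mu\uparrow\lambda$ in $P(l(\mu))<P(r(\mu))$. For $\lambda=0$, it holds because these types never receive item 1 under $M_-$.

Choose $\alpha\in[0,1]$ such that $\alpha g_-+(1-\alpha)g_+=0$ on $(l_+,r_-]$. Our auction runs $M_-$ with probability $\alpha$ and $M_+$ otherwise. Its function $g$ is nondecreasing and vanishes on $(l_+,r_-]$, so
$$x=0\ \text{ on }[0,r_-],\qquad y=0\ \text{ on }(l_+,b]. \tag{10}$$

### 5.2 Implementation and optimality

Set $u(t)=\int_0^t x+\int_t^b y$. This satisfies (1) and has minimum zero. The corresponding interim payment is (4), and it lies between $0$ and the interim value $V(t)=tq^1(t)+(b-t)q^2(t)/a$.

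As in [12], charge a bidder who reports $t$ the fraction $pay(t)/V(t)$ of the reported value of the items received, and charge nothing if $V(t)=0$. This produces the required interim payments. The auction is therefore BIC, and it is ex post IR because the fraction is at most 1.

**Proof of Theorem 5.1(i).** We check that the auction makes all three inequalities tight for the cutoffs (8).

- *Inequality (5).* The function $g$ is locally constant outside the closed set $Z_-\cup Z_+$. By Lemma 2.1(b), the points of this set in $[r_-,b]$ are selling prices, and those in $[0,l_+]$ are buying prices. Together with (10), this gives both equality conditions of Lemma 2.2.

- *Inequality (6).* If $\mu<\lambda$, the two sides differ by $x\mathbf 1_{l(\mu)<t\le r(\mu)}$, which vanishes by (10) since $r(\mu)\le r_-$. If $\mu\ge\lambda$, they differ by $y\mathbf 1_{l(\mu)<t\le r(\mu)}$, which vanishes since $l(\mu)\ge l_+$.

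- *Inequality (7).* The cutoff $c(\mu)$ lies in both grids, so rounding moves no report across it. Hence item 1 goes to a type above $c(\mu)$ whenever there is one, and item 2 goes to a type at most $c(\mu)$ whenever there is one. The exception does not interfere, because $c(\mu)\ge r(0)$ when $\lambda=0$.

Thus the auction earns $\int_0^b P(c(\mu))\,d\mu$, which is at least the integral in (i). No BIC and IIR mechanism earns more than the integral in (i), by Theorem 4.1 applied to whichever of $l(\mu)$ and $r(\mu)$ has the smaller value of $P$. ∎

### 5.3 The auction in terms of ironed virtual values

**Proof of Theorem 5.1(ii).** Put
$$t^*=\lambda+S(\lambda)-B(\lambda).$$
We have $0\le B(\lambda)\le\lambda-l_+$ and $0\le S(\lambda)\le r_--\lambda$. So $t^*\in[l_+,r_-]$, and $u(t^*)=0$ by (10). We now omit the argument $t^*$ from $H$ and $\phi$. For $\mu\in[0,b]$,
$$\mu F(p)-H(F(p))=\max\big\{(\mu-p)F(p),\ (p-\mu)(1-F(p))+\mu-t^*\big\}.$$
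The maxima over $p$ of the two terms are $B(\mu)$ and $S(\mu)+\mu-t^*$. By Lemma 2.1(c), the second minus the first equals $\int_\lambda^\mu\big(F(r(\nu))-F(l(\nu))\big)\,d\nu$. Hence the left side is maximized at $l(\mu)$ when $\mu\le\lambda$, and at $r(\mu)$ when $\mu\ge\lambda$.

At a maximizer $p$, a line of slope $\mu$ supports $H$ from below at $F(p)$, so it also supports the convex minorant there. Thus $\phi\le\mu$ on $(0,p]$ and $\phi\ge\mu$ on $(p,b]$. Taking $(\mu,p)=(0,0)$ and $(b,b)$ gives $0\le\phi\le b$. Taking $p=c(\mu)$ then gives
$$\phi(t)=\int_0^b\mathbf 1_{c(\mu)<t}\,d\mu. \tag{11}$$
There is no mass at the endpoints, since $0<c(\mu)<b$ for $0<\mu<b$. So $d\phi$ is the image of Lebesgue measure under $c$, and
$$\int_0^b P\,d\phi=\int_0^b P(c(\mu))\,d\mu=OPT.$$
Finally, (11) shows that rounding a report does not change its value of $\phi$. The highest and lowest rounded reports therefore have the highest and lowest values of $\phi$. ∎

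Up to endpoints, the types with $\phi=\lambda$ form the interval $(l_-,r_+]$. Rule $M_-$ divides it into two priority classes at $r_-$, and $M_+$ divides it at $l_+$. These are the two extreme mechanisms of [12].

**Remark.** The implementation in [12, Section 5.2] always sells item 1, whereas ours may keep it when $\lambda=0$. This amendment is necessary. For two uniform bidders on $[0,1]$, (1) and $u(0)\ge0$ give
$$E[pay]\le E\big[(2t-1)q^1+(2-2t)q^2/a\big].$$
An auction that always sells item 1 thus earns at most $\frac13+\frac4{3a}$. For $a>16$, this is less than the $\frac5{12}$ earned by a second-price auction for item 1 alone with reserve $\frac12$.

## 6 BIC versus DIC under ex post IR

For two uniform bidders with $a=b=1$, we have $l(\mu)=\mu/2$, $r(\mu)=(1+\mu)/2$ and $P(t)=1+2t(1-t)$. Hence $\lambda=t^*=\frac12$, both grids equal $[0,\frac14]\cup[\frac34,1]$, and
$$OPT=4\int_0^{1/4}P(t)\,dt=\frac{29}{24}.$$
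Tang and Wang [12, Theorem 6.1] show that no dominant-strategy incentive compatible (DIC) and ex post IR auction earns this amount. Combined with (7), their idea applies to every $a$, $b$ and strictly increasing $F$.

**Theorem 6.1.** *If $n\ge2$, no DIC and ex post IR auction earns $OPT$.*

**Proof.** Suppose one does. Then Theorem 4.1 is tight for the cutoffs (8). So $u_1(s)=0$ for some type $s$, and (7) is an equality for almost every $\mu$.

In particular, (7) is an equality at two cutoffs $0<c_1<c_2<b$. Indeed, if $\lambda<b$, then $c(\mu)$ tends to $b$ without reaching it as $\mu\uparrow b$. If $\lambda=b$, then $c(\mu)$ tends to $0$ without reaching it as $\mu\downarrow0$. Equality at $c_k$ means that, almost surely, item 1 goes to a type above $c_k$ if there is one, and item 2 goes to a type at most $c_k$ if there is one.

By DIC, (1) holds for each fixed $\mathbf t_{-1}$. So $u_1(\cdot,\mathbf t_{-1})$ is convex with slope $q_1^1-q_1^2/a$, and it is nonnegative by ex post IR. At least one of the following cases applies.

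- If $s>c_1$, then for almost every $\mathbf t_{-1}\in[0,c_1]^{n-1}$ the slope is $1$ on $(c_1,b)$. Hence $u_1(s,\mathbf t_{-1})\ge s-c_1>0$.
- If $s<c_2$, then for almost every $\mathbf t_{-1}\in(c_2,b]^{n-1}$ the slope is $-1/a$ on $(0,c_2)$. Hence $u_1(s,\mathbf t_{-1})\ge(c_2-s)/a>0$.

Both sets of profiles have positive probability. Therefore $u_1(s)>0$, a contradiction. ∎

## References

[1] V. Augias. Ironing without concavity. arXiv:2612.15823, 2026.

[2] J. Bulow and J. Roberts. The simple economics of optimal auctions. *Journal of Political Economy* 97 (1989), 1060–1090.

[3] P. Cramton, R. Gibbons and P. Klemperer. Dissolving a partnership efficiently. *Econometrica* 55 (1987), 615–632.

[4] M. B. Goldman, H. E. Leland and D. S. Sibley. Optimal nonuniform prices. *Review of Economic Studies* 51 (1984), 305–319.

[5] M. Kang and C. Z. Zheng. Necessity of auctions for redistributive optimality. Working paper, 2019.

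[6] S. Loertscher and E. V. Muir. Optimal Hotelling auctions. Working paper, 2024.

[7] S. Loertscher and C. Wasser. Optimal structure and dissolution of partnerships. *Theoretical Economics* 14 (2019), 1063–1114.

[8] H. Lu and J. Robert. Optimal trading mechanisms with ex ante unidentified traders. *Journal of Economic Theory* 97 (2001), 50–80.

[9] J. Milionis, C. C. Moallemi and T. Roughgarden. A Myersonian framework for optimal liquidity provision in automated market makers. arXiv:2303.00208, 2023.

[10] R. B. Myerson. Optimal auction design. *Mathematics of Operations Research* 6 (1981), 58–73.

[11] G. Nöldeke and L. Samuelson. Optimal bunching without optimal control. *Journal of Economic Theory* 134 (2007), 405–420.

[12] P. Tang and Z. Wang. Optimal auctions for negatively correlated items. arXiv:1603.00562, 2016.

## A Appendix

### A.1 Proof of Lemma 2.1

We treat selling prices; buying prices are symmetric.

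(a) For $\mu<b$ we have $S(\mu)>0$, which forces $\mu<p'<b$. At $\mu=b$ the only maximizer is $b$. Symmetrically, $0<p<\mu$ for $\mu>0$, and $p=0$ at $\mu=0$.

(b) Let $p$ and $p'$ be selling prices at $\mu$ and $\nu>\mu$, respectively. Adding their optimality inequalities gives $(\nu-\mu)(F(p')-F(p))\ge0$, so $p\le p'$. Limits of maximizers are maximizers because the objective is continuous in $(p,\mu)$. The right limit of $r$ at $\mu$ is then a selling price at $\mu$ that is at least $r(\mu)$, so it equals $r(\mu)$.

(c) The function $S$ is a maximum of affine functions of $\mu$. It has the subgradient $-(1-F(r(\mu)))$ at $\mu$, and $S(b)=0$. Integrating gives the formula. ∎

### A.2 Distributions without full support

Theorem 5.1(i) holds for every atomless $F$ after two changes.

First, if $F(\mu)=1$, count only $\mu$ itself as a selling price at $\mu$. Likewise, if $F(\mu)=0$, count only $\mu$ as a buying price. Every other selling price $p$ at $\mu$ earns a positive profit, so $p>\mu$ and $F(p)<1$. Lemma 2.1 then holds except for the last sentence of (a), which the proof of (i) does not use. Only (b) needs more argument:

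- Suppose $p>p'$ in the proof above. Then $p>\mu$ and $F(p)=F(p')<1$, so $p$ earns strictly more than $p'$ at $\nu$, a contradiction.
- If $\mu_k\to\mu$ and $F(\mu)=1$, the selling prices at $\mu_k$ lie in $[\mu_k,\max\{\mu_k,\mu\}]$, so they converge to $\mu$.

Second, the quotient in (9) is a polynomial $\Gamma$ in the values of $F$ at the two ends of the cell. It satisfies $\Gamma(z,z)=z^{n-1}-(1-z)^{n-1}/a$, so it also gives $g_\pm$ on a cell of probability zero. Define $\lambda$ as the least $\mu$ with $\Gamma(F(l(\mu)),F(r(\mu)))\ge0$. This exists as before, because $\Gamma(z,1)\ge0$ for $z<1$ and hence, by continuity, for $z=1$. The rest of Sections 5.1 and 5.2 is unchanged.
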